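\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Q}{\mathcal Q}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}

\title[Symmetric Gaussian isoperimetry in the plane]
{A short proof of the symmetric Gaussian isoperimetric theorem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.~Milman recently proved that the centrally symmetric planar sets of least
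Gaussian perimeter, for a given Gaussian measure, are centered disks, symmetric
strips or their complements. We give a short direct proof. Its main step
excludes noncircular stationary ovals by a pointwise argument: an explicit
function, built from the evolute of the oval, has the same sign as its image
under the Jacobi operator. The proof uses neither a rearrangement nor a
reduction to unconditional sets.
\end{abstract}

\maketitle

\section{Introduction}

Write $\rho_n(x)=(2\pi)^{-n/2}e^{-|x|^2/2}$. The \emph{Gaussian volume} and
\emph{Gaussian perimeter} of a measurable set $E\subset\R^n$ are
\[
 \gamma_n(E)=\int_E\rho_n\dd x,\qquad
 P_{\gamma_n}(E)=\int_{\partial^*E}\rho_n\dd\mathcal H^{n-1}.
\]
Here $\partial^*E$ is the reduced boundary, and the perimeter is infinite unless
$E$ has locally finite perimeter; see \cite{Maggi} for background. Sets
differing by a null set are identified. We call $E$ \emph{centrally symmetric}
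if $E=-E$, and \emph{unconditional} if every coordinate reflection preserves it.

By the theorem of Sudakov--Tsirel'son \cite{SudakovTsirelson} and Borell
\cite{Borell}, no set has smaller Gaussian perimeter than a half-space of the
same Gaussian volume. Barthe \cite{Barthe} asked what replaces the half-space
when symmetry is imposed. The expected answer was formulated in
\cite[Conjecture~1.3]{Heilman}.

\begin{conjecture}[Symmetric Gaussian isoperimetric conjecture]
Among centrally symmetric subsets of $\R^n$ of Gaussian volume $v\in(0,1)$,
every minimizer of Gaussian perimeter is, after a rotation, a cylinder
$B_r^m\times\R^{n-m}$ over a centered ball, $1\le m\le n$, or the complement of
such a cylinder.
\end{conjecture}

La Manna \cite{LaManna} studied the local minimality of centered balls, and
Barchiesi and Julin \cite{BarchiesiJulin} settled the case of volumes near $0$
or $1$. Heilman \cite{Heilman,Heilman2} obtained the conclusion under additional
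hypotheses on the minimizer. In the plane, the obstacle is the existence of
noncircular, centrally symmetric stationary ovals, discovered by Chang
\cite{Chang}. Barchiesi, Cagnetti and Julin \cite{BCJ} used a new rearrangement
to show that such ovals are the only unexpected candidates in the unconditional
class. Milman then excluded them and proved the planar conjecture.

\begin{theorem}[Milman {\cite[Theorem~1.2]{Milman}}]\label{thm:main}
Let $v\in(0,1)$. The Gaussian perimeter attains its minimum among centrally
symmetric sets $E\subset\R^2$ with $\gamma_2(E)=v$. Every minimizer is a centered
disk, a strip $\{|\ip{x}{e}|<r\}$ with $|e|=1$, or the complement of one of these.
\end{theorem}

The proof in \cite{Milman} passes to unconditional sets by reflection, applies
the structure theory of \cite{BCJ}, and recovers the equality cases from traces
on the axes. The remaining oval is destabilized by a linear deformation. This
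requires an integral inequality for its curvature, which is derived from
Wirtinger's inequality, the energy integral of the curvature equation, and
bounds on the Lagrange multiplier.

\medskip

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. The new
ingredient is the treatment of the oval. If $k$ is its curvature as a function
of the normal angle $\theta$, we use the test function
\[
 f=\alpha k''-\tfrac12\alpha'k',\qquad \alpha=p\cos^2\theta+q\sin^2\theta .
\]
For a suitable $\alpha$, the function $f$ and its image under the Jacobi
operator each change sign once per quadrant, at the same point and in the same
direction. The positive and negative parts of $f$ are then two independent
unstable directions, and the volume constraint can remove only one. No integral
inequality is needed, and the value of the multiplier plays no role.

We reach the oval by working directly with an arbitrary centrally symmetric
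minimizer. This route was contemplated, but not pursued, in
\cite[Remark~3.4]{Milman}, where the origin and disconnected boundaries are
listed among the points to be dealt with. Both turn out to be easy. Apart from
basic facts on sets of finite perimeter, we quote only interior regularity and
the variation formulas. We do not recover the further results of \cite{Milman},
such as instability under \emph{linear} deformations.

Several of our tools are borrowed. The first integral \eqref{eq:integral} is
familiar from \cite{AbreschLanger,Chang}, and we write the second variation in
the normal angle as in \cite{Milman}. Testing with locally constant functions
and with translations is standard \cite{RCBM,McGonagleRoss}. Case~1 of
Proposition~\ref{prop:key} is a version of the nodal domain argument of
\cite[Corollary~11.9]{Heilman}. Our function $f$ is a variant of the classical
device of differentiating a Dirichlet eigenfunction to obtain a Neumann test
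function \cite{Payne}; see \cite{Rohleder} for related comparisons for
Schr\"odinger operators.

\medskip

Section~\ref{sec:boundary} collects the basic properties of a minimizer, and
Section~\ref{sec:oval} reduces the problem to a single oval. The test function
is constructed in Section~\ref{sec:key}, which can be read on its own.
Section~\ref{sec:completion} concludes the proof.

\medskip

\textbf{AI Declaration.} The argument and the text of this paper were produced
by an AI system, taking \cite{Milman} as its starting point.

\section{The boundary of a minimizer}\label{sec:boundary}

We now take $n=2$ and omit the dimension from the notation. A minimizer exists.
Indeed, a minimizing sequence is bounded in $BV$ on every disk, so a subsequence
converges in $L^1_{\mathrm{loc}}$, and hence in $L^1(\gamma)$. The limit is
centrally symmetric and has volume $v$, and perimeter is lower semicontinuous.
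From now on $E$ is an arbitrary minimizer, represented by its points of density
one.

We use the interior regularity theorem for isoperimetric sets with a smooth
density \cite[Section~3, in particular~3.10]{Morgan}. In the plane it reads as
follows. \emph{Let $U$ be open, and suppose that $P_\gamma(E)\le P_\gamma(F)$
whenever $\gamma(F)=\gamma(E)$ and $E\triangle F\Subset U$. Then
$\partial E\cap U$ is a smooth embedded one-dimensional manifold, with $E$
locally on one side of it.}

This applies to every open half-plane $U$ with $0\in\partial U$, because a
modification of $E$ in $U$ can be repeated in $-U$. Therefore
\[
 \Sigma:=\partial E\setminus\{0\}
\]
is a smooth, possibly disconnected curve, and it is nonempty since $0<v<1$. Let
$s$ be arclength, $T=\partial_sx$ the unit tangent, $N$ the outward unit normal,
and $k$ the curvature, defined by $\partial_sN=kT$. Put $d\mu=\rho\dd s$ and
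\[
 \Q(f):=\int_\Sigma\bigl((\partial_sf)^2-(1+k^2)f^2\bigr)\dd\mu .
\]
For small $f\in C_c^\infty(\Sigma)$, let $E_f$ be obtained from $E$ by moving
each $x\in\Sigma$ to $x+f(x)N(x)$. If $f$ is \emph{even}, meaning that
$f(-x)=f(x)$, then $E_f$ is centrally symmetric. The variation formulas
\cite[Lemma~3.1 and Proposition~3.6]{RCBM} state that, at $t=0$,
\begin{equation}\label{eq:first}
 \frac d{dt}\gamma(E_{tf})=\int_\Sigma f\dd\mu,\qquad
 \frac d{dt}P_\gamma(E_{tf})=\int_\Sigma(k-\ip xN)f\dd\mu,
\end{equation}
and that, if $k-\ip xN$ is equal to a constant $\lambda$,
\begin{equation}\label{eq:second}
 \frac{d^2}{dt^2}(P_\gamma-\lambda\gamma)(E_{tf})=\Q(f).
\end{equation}
Fix an even $g\in C_c^\infty(\Sigma)$ with $\int g\dd\mu=1$, to be used for
volume corrections.

\begin{lemma}[Stationarity and stability]\label{lem:stability}
There is $\lambda\in\R$ such that
\begin{equation}\label{eq:stationary}
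 k-\ip xN=\lambda\qquad\text{on }\Sigma .
\end{equation}
Moreover, $\Q$ is not negative definite on any two-dimensional space of even,
compactly supported Lipschitz functions. In particular, two such functions with
$f_1f_2\equiv0$ cannot satisfy both $\Q(f_1)<0$ and $\Q(f_2)<0$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\Sigma)$ be even with $\int f\dd\mu=0$. The implicit
function theorem gives $\tau(t)=O(t^2)$ such that $E_{tf+\tau(t)g}$ has volume
$v$. By minimality and \eqref{eq:first}, the even function $k-\ip xN$ is
orthogonal to every such $f$, so it is constant. Now $P_\gamma-\lambda\gamma$ has
zero first variation, and \eqref{eq:second} gives
\[
 0\le P_\gamma(E_{tf+\tau(t)g})-P_\gamma(E)=\tfrac12t^2\Q(f)+o(t^2).
\]
Hence $\Q(f)\ge0$. By approximation, this remains true for even, compactly
supported Lipschitz $f$ of mean zero. Every two-dimensional space contains a
nonzero function of mean zero.
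\end{proof}

\begin{lemma}[The origin]\label{lem:origin}
The curve $\Sigma$ avoids a neighborhood of the origin. It is therefore a closed
subset of $\R^2$.
\end{lemma}

\begin{proof}
The sets $E_{\tau g}$ realize any small change of volume, at a cost in perimeter
of at most $\Lambda$ times that change, for some constant $\Lambda$. They agree
with $E$ near the origin. Hence, for all small $r$,
\begin{equation}\label{eq:almost}
 P_\gamma(E)\le P_\gamma(F)+\Lambda\,\gamma(E\triangle F)
 \qquad\text{if }F=-F\text{ and }E\triangle F\subset B_r .
\end{equation}

Suppose that $\Sigma$ meets every small circle $\partial B_r$. By Sard's theorem
it meets almost all of them transversally. On such a circle, $\mathbf 1_E$ is
$\pi$-periodic and jumps at each point of $\Sigma$, so there are at least four
such points. The coarea formula gives $\mathcal H^1(\Sigma\cap B_r)\ge4r$. On
the other hand, one of the sets $E\cup B_r$ and $E\setminus B_r$ replaces
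$\Sigma\cap B_r$ by arcs of $\partial B_r$ of total length at most $\pi r$. Thus
\eqref{eq:almost} yields $(4-\pi)re^{-r^2/2}\le\Lambda\pi r^2$, which is false
for small $r$.

So there are arbitrarily small $r$ with $\Sigma\cap\partial B_r=\emptyset$. For
such an $r$, passing to the complement if necessary, we may assume that $E$
misses $\partial B_r$. Put $G=E\cap B_r$. Then \eqref{eq:almost} with
$F=E\setminus G$ gives $P_\gamma(G)\le\Lambda\gamma(G)$. The divergence theorem
for the vector field $x$ gives $2|G|\le r\,\mathcal H^1(\partial^*G)$, and so
$\gamma(G)\le\frac r2e^{r^2/2}P_\gamma(G)$. For small $r$ these inequalities
force $P_\gamma(G)=0$, that is, $\Sigma\cap B_r=\emptyset$.
\end{proof}

\section{Reduction to a single oval}\label{sec:oval}

Let $\Gamma$ be a connected component of $\Sigma$. Differentiating
\eqref{eq:stationary} gives $\partial_sk=k\ip xT$, so for some constant $C$,
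\begin{equation}\label{eq:integral}
 k=Ce^{|x|^2/2}\qquad\text{on }\Gamma .
\end{equation}
Recall that $\Gamma$ is closed in $\R^2$ and avoids the origin. If $C=0$, then
$\Gamma$ is a line and $\Gamma\ne-\Gamma$. If $C\ne0$, then
$|C|e^{|x|^2/2}=|k|\le|\lambda|+|x|$ shows that $\Gamma$ is bounded. It is then a
simple closed curve with nonvanishing curvature, and hence strictly convex. We
call such a component an \emph{oval}.

Reversing $N$ changes the signs of $k$ and $\lambda$ but does not affect $\Q$.
When working on an oval we may thus assume that $k>0$, and parametrize it by the
angle $\theta$ with $N=(\cos\theta,\sin\theta)$. Primes denote derivatives in
$\theta$. The support function $h=\ip xN=k-\lambda$ satisfies $h''+h=1/k$, so
\begin{equation}\label{eq:ode}
 k''+k-\lambda=\frac1k .
\end{equation}
Since $d\theta=k\dd s$, equation \eqref{eq:integral} gives
$d\mu=\frac C{2\pi}k^{-2}\dd\theta$. For $f$ supported on $\Gamma$ we obtain
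\begin{equation}\label{eq:Q-angle}
 \Q(f)=\frac C{2\pi}\,Q_{[0,2\pi]}(f),\qquad\text{where}\quad
 Q_J(f):=\int_J\bigl((f')^2-(1+k^{-2})f^2\bigr)\dd\theta .
\end{equation}

\begin{lemma}[Structure of the boundary]\label{lem:structure}
Either $\Sigma$ is a pair of lines $\Gamma\cup(-\Gamma)$, or it is a single
centrally symmetric oval.
\end{lemma}

\begin{proof}
For each component $\Gamma$, the set $\Gamma\cup(-\Gamma)$ supports an even,
compactly supported function with $\Q<0$. For an oval we take the constant $1$,
and for a line we cut this constant off far from the origin. By
Lemma~\ref{lem:stability}, it follows that $\Sigma=\Gamma\cup(-\Gamma)$.

Suppose that $\Gamma$ is an oval and $\Gamma\ne-\Gamma$. Then every function on
$\Gamma$ extends to an even function on $\Sigma$. By \eqref{eq:Q-angle}, $\Q$ is
negative definite on the span of $\cos\theta$ and $\sin\theta$, since there
$\int_0^{2\pi}(f')^2=\int_0^{2\pi}f^2$. This contradicts
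Lemma~\ref{lem:stability}.
\end{proof}

\section{The Key Proposition}\label{sec:key}

The Jacobi operator associated with $Q_J$ is
\[
 Lf:=f''+(1+k^{-2})f .
\]
Differentiating \eqref{eq:ode} gives $L(k')=0$. This is the only form of the
curvature equation used in this section.

\begin{proposition}[Two unstable arcs]\label{prop:key}
Let $k$ be a smooth, positive, nonconstant function on $[0,\pi/2]$ such that
\begin{equation}\label{eq:third}
 k'''+(1+k^{-2})k'=0,\qquad k'(0)=k'(\pi/2)=0 .
\end{equation}
Then there are $\theta_*\in(0,\pi/2)$ and a Lipschitz function $f$ on $[0,\pi/2]$
with
\[
 f(\theta_*)=0,\qquad Q_{[0,\theta_*]}(f)<0,\qquad Q_{[\theta_*,\pi/2]}(f)<0 .
\]
\end{proposition}

\begin{proof}
\emph{Case 1: $k'(\theta_*)=0$ for some $\theta_*\in(0,\pi/2)$.}
Since $L(k')=0$, integration by parts shows that $Q_J(k')=0$ for both
$J=[0,\theta_*]$ and $J=[\theta_*,\pi/2]$. By uniqueness for this linear
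equation, $k'$ does not vanish identically on either interval. Let $\theta_1$
and $\theta_2$ maximize $|k'|$ on the first and second interval, respectively.
Let $f$ be equal to $k'$ on $[\theta_1,\theta_2]$, extended continuously by
constants on both sides. Then $|f'|\le|k''|$ and $|f|\ge|k'|$, and the last
inequality is strict near $0$ and near $\pi/2$. So $Q_J(f)<Q_J(k')=0$ on both
intervals.

\medskip
\noindent\emph{Case 2: $k'$ has no zero in $(0,\pi/2)$.}
Replacing $\theta$ by $\pi/2-\theta$ if necessary, we assume that $k'<0$ on
$(0,\pi/2)$.

\medskip
\noindent\emph{Step 1. The curvature is a concave function of $z=\sin^2\theta$.}
The Wronskian $W=k''\sin2\theta-2k'\cos2\theta$ vanishes at $0$ and at $\pi/2$.
By \eqref{eq:third},
\[
 W'=(3-k^{-2})\,k'\sin2\theta .
\]
On $(0,\pi/2)$ we have $k'\sin2\theta<0$, while $3-k^{-2}$ is strictly
decreasing. As $W'$ has integral zero, it is first negative and then positive.
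Hence $W<0$ on $(0,\pi/2)$, and there
\[
 k_z=\frac{k'}{\sin2\theta},\qquad k_{zz}=\frac W{\sin^32\theta}<0 .
\]

\medskip
\noindent\emph{Step 2. Choosing a tangent line.}
The function $(\sqrt k)'$ vanishes at both endpoints. By Rolle's theorem there is
$\theta_*\in(0,\pi/2)$ with $(\sqrt k)''(\theta_*)=0$, that is,
\begin{equation}\label{eq:inflection}
 kk''-\tfrac12(k')^2=0\qquad\text{at }\theta_* .
\end{equation}
Let
\[
 \alpha=p(1-z)+qz=p\cos^2\theta+q\sin^2\theta
\]
be the affine function of $z$ tangent to $k$ at this point, so that $\alpha=k$
and $\alpha'=k'$ at $\theta_*$. Concavity gives $\alpha\ge k>0$, and in
particular $p,q>0$. The function $\alpha_zk-\alpha k_z$ vanishes at $\theta_*$,
and its $z$-derivative is $-\alpha k_{zz}>0$. Therefore
\begin{equation}\label{eq:sign}
 (\alpha/k)'\ \text{ has the sign of }\ \theta-\theta_*\ \text{ on }(0,\pi/2).
\end{equation}

\medskip
\noindent\emph{Step 3. The test function.}
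Set
\[
 f:=\alpha k''-\tfrac12\alpha'k' .
\]
Then $f(\theta_*)=0$ by \eqref{eq:inflection}. We claim that both $f$ and $Lf$
have the sign of $\theta-\theta_*$ on $(0,\pi/2)$.

For $f$, write $f=p\,u_1\cos\theta+q\,u_2\sin\theta$, where
\[
 u_1=k''\cos\theta+k'\sin\theta,\qquad u_2=k''\sin\theta-k'\cos\theta .
\]
We have $(u_1',u_2')=(k'''+k')(\cos\theta,\sin\theta)$ and $k'''+k'=-k'/k^2>0$,
so $u_1$ and $u_2$ are strictly increasing. Since $u_1(\pi/2)=u_2(0)=0$, we have
$u_1\le0\le u_2$. Thus $u_1\cos\theta$ and $u_2\sin\theta$ are strictly
increasing, and so is $f$.

For $Lf$, use $\alpha'''=-4\alpha'$ to compute
\[
 f'=\alpha k'''+\tfrac12\alpha'k''-\tfrac12\alpha''k',\qquad
 f''=\alpha k''''+\tfrac32\alpha'k'''+2\alpha'k' .
\]
Substituting $k'''=-(1+k^{-2})k'$ and $k''''=-(1+k^{-2})k''+2k^{-3}(k')^2$, we find
\[
 Lf=\frac{2\alpha(k')^2}{k^3}-\frac{2\alpha'k'}{k^2}
   =-\frac{2k'}k\Bigl(\frac\alpha k\Bigr)' .
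\]
The claim now follows from \eqref{eq:sign} and $k'<0$.

Finally, $k'$, $k'''$ and $\alpha'$ vanish at $0$ and $\pi/2$, and hence so does
$f'$. Since also $f(\theta_*)=0$, integration by parts on $J=[0,\theta_*]$ or
$J=[\theta_*,\pi/2]$ produces no boundary terms, and
\[
 Q_J(f)=-\int_Jf\,Lf\dd\theta<0 .\qedhere
\]
\end{proof}

\begin{remark}
On an oval, the center of curvature is $c=x-N/k=-(u_1,u_2)$. So the function in
Step~3 is $f=-\ip{Bc}N$, with $B=\operatorname{diag}(p,q)$. The linear
deformations of \cite{Milman} have normal velocity $\ip{Bx}N$; here the matrix
is applied to the evolute in place of the curve.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:completion}

Existence was shown in Section~\ref{sec:boundary}. Let $E$ be any minimizer. By
Lemma~\ref{lem:structure}, its boundary $\Sigma$ is a symmetric pair of lines or
a centrally symmetric oval. In the first case $E$ is a symmetric strip or its
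complement. In the second case, if $k$ is constant, then $|x|$ is constant on
$\Sigma$ by \eqref{eq:integral}, and $E$ is a centered disk or its complement.

It remains to exclude a centrally symmetric oval with nonconstant curvature. On
such an oval the even functions, $k$ among them, are the $\pi$-periodic
functions of $\theta$. Rotate the plane so that $k'(0)=0$. Uniqueness for
\eqref{eq:ode} gives $k(-\theta)=k(\theta)$, hence $k(\pi-\theta)=k(\theta)$ and
$k'(\pi/2)=0$. So Proposition~\ref{prop:key} applies to $k$ on $[0,\pi/2]$, and
provides $\theta_*$ and $f$. Extend
\[
 f_1=f\,\mathbf 1_{[0,\theta_*]},\qquad f_2=f\,\mathbf 1_{[\theta_*,\pi/2]}
\]
from $[0,\pi/2]$ to the whole oval by the same two reflections. The resulting
functions are Lipschitz and $\pi$-periodic, and $f_1f_2\equiv0$. By
\eqref{eq:Q-angle},
\[
 \Q(f_1)=\frac{2C}\pi\,Q_{[0,\theta_*]}(f)<0,\qquad
 \Q(f_2)=\frac{2C}\pi\,Q_{[\theta_*,\pi/2]}(f)<0 .
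\]
This contradicts Lemma~\ref{lem:stability}. \qed

\end{document}
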